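\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ue}{\operatorname{ue}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\St}{\mathfrak{S}}
\begin{document}

\title{Intuitionistically and modally definable frame conditions have no syntactic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} A first-order sentence is intuitionistically (modally) definable if it holds in the same Kripke frames as some intuitionistic (modal) propositional formula. It is proved that the intuitionistically definable sentences and the modally definable sentences both form sets many-one equivalent to the set of validities of full second-order logic. The same holds for definability by sets of formulas. Hence no recursively enumerable, or even analytical, class of sentences captures the definable ones up to equivalence, and the Goldblatt--Thomason theorem has no syntactic form. Moreover, some first-order sentence is definable iff the continuum hypothesis holds.
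\end{quote}

\begin{quote}
{\bf Keywords.} model theory, intuitionistic logic, modal logic, frame definability, Goldblatt--Thomason theorem, second-order logic.
\end{quote}

The question of which first-order properties are expressible in intuitionistic propositional logic can be asked about models or about frames. For models it is answered in \cite{Ol}: they are the properties invariant under asimulations (Theorem \ref{T:Ol} below). Like Van Benthem's theorem on bisimulations, this matches a semantic condition with a recursive class of first-order formulas.

For frames only the semantic half is available. By the theorem of \cite{GT}, an elementary class of frames is definable by modal formulas iff it is closed under generated subframes, disjoint unions and p-morphic images, and reflects ultrafilter extensions. The intuitionistic counterpart is in \cite{Ro}. The sentences that meet the first three conditions are described syntactically in \cite{vB}, and it is an old problem of correspondence theory to do the same for the definable sentences.

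Two earlier results come closest to this problem. Chagrova's theorem says that modal definability is undecidable; see \cite{CC,BT}. This does not exclude a syntactic description, since invariance under bisimulations is undecidable too. Ten Cate \cite{tC} showed that preservation under ultrafilter extensions is $\Pi^1_1$-hard. That result concerns arbitrary sentences, and leaves it possible that the other three conditions remove the difficulty. To our knowledge, it has been open whether the definable sentences are recursively enumerable.

We determine their exact complexity. From a second-order sentence $\theta$ we compute a first-order sentence $\alpha_\theta$ about preorders. If $\theta$ is unsatisfiable, a single intuitionistic formula defines $\alpha_\theta$. If $\theta$ is satisfiable, not even a set of modal formulas does.

Second-order logic was reduced to modal consequence in \cite{Th}, by means of formulas that define non-elementary classes. Here the class must be elementary, so nonstandard frames cannot be excluded from it. We therefore place the models of $\theta$ in the \emph{difference} between a first-order sentence and a formula that almost defines it. The difference is a version of that between having a loop and having no finite colouring, whose use in modal logic goes back to \cite{Hu}; see also \cite{GHV}. The main new step, Lemma \ref{L:standard}, uses shift graphs to show that a frame lying in this difference has only standard natural numbers.

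Section \ref{S:prel} fixes notation and collects some known facts. Section \ref{S:laws} introduces many-sorted structures, which are easier to work with than frames, and section \ref{S:sorted} proves a version of the result for them. In section \ref{S:main} we return to frames and prove the main theorem. Section \ref{S:concl} mentions some extensions and remaining questions.

\section{Preliminaries}\label{S:prel}

A frame is a non-empty set with a binary relation $R$. If $R$ is a preorder we write it as $\leq$. The \emph{skeleton} of a preorder is the poset obtained by identifying $x$ and $y$ whenever $x\leq y\leq x$. In a poset we put $\up x=\{y\mid x\leq y\}$, $\dn x=\{y\mid y\leq x\}$ and $x^+=\up x\setminus\{x\}$. Intuitionistic formulas are evaluated in preorders, with variables ranging over upsets. Their validity depends only on the skeleton. Second-order logic always has its full semantics.

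\begin{definition}
A first-order sentence $\alpha$ in the vocabulary $\{R,=\}$ is \emph{modally definable} if the frames satisfying $\alpha$ are exactly those validating some modal formula. It is \emph{intuitionistically definable} if the preorders satisfying $\alpha$ are exactly those validating some intuitionistic formula. Definability by a set of formulas is understood in the same way.
\end{definition}

We write $\ue F$ for the ultrafilter extension of $F$. If $F$ is a preorder, then $\ue F$ consists of the ultrafilters on $F$, with $u\leq v$ iff every upset in $u$ belongs to $v$. Validity of modal formulas passes from $\ue F$ to $F$, and from a frame to its p-morphic images \cite[Section 3.3]{BRV}. By the G\"odel translation, the same holds for intuitionistic formulas.

An \emph{asimulation} is a relation $Z$ between two models, containing pairs in either direction, with two properties. If $aZb$, then every unary predicate true of $a$ is true of $b$. If $aZb$ and $bRb'$, then there is $a'$ with $aRa'$, $a'Zb'$ and $b'Za'$.

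\begin{theorem}[\cite{Ol}]\label{T:Ol}
A first-order formula with one free variable, in $R$ and unary predicates, is preserved along asimulations iff it is equivalent to the standard translation of an intuitionistic formula.
\end{theorem}

Call a first-order formula \emph{bounded} if it is built from unary atoms $P(y)$ by Boolean connectives and quantifiers $\forall z(R(y,z)\to\cdots)$, with $z$ distinct from $y$.

\begin{lemma}\label{L:bounded}
For every bounded $\psi(y)$, some intuitionistic formula is valid in exactly those preorders in which $\forall y\,\psi(y)$ holds under all interpretations of the unary predicates by upsets.
\end{lemma}
\begin{proof}
If $Z$ is an asimulation, then $Z\cap Z^{-1}$ is a bisimulation. By induction, bounded formulas agree on coordinatewise bisimilar tuples. So $\forall y(R(x,y)\to\psi(y))$ is preserved along asimulations. Apply Theorem \ref{T:Ol} to this formula.
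\end{proof}

An upset $U$ of a poset is \emph{prime} if, for all upsets $P,Q$, the inclusion $U\subseteq P\cup Q$ implies $U\subseteq P$ or $U\subseteq Q$. This is a first-order condition: it says that any two points of $U$ have a common lower bound in $U$. A \emph{cap} of an upset $U$ is a prime upset $U'\supseteq U$ with $|U'\setminus U|\leq1$.

\begin{lemma}\label{L:cap}
Let $U$ and $V$ be upsets of a poset.
\begin{enumerate}
\item If $U$ is prime and $U\setminus V=\{t\}$, then $U=\up t$.
\item If neither of $U,V$ includes the other, then every cap of $U\cup V$ has the form $\up t$, where $t^+=U\cup V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $U\subseteq\up t\cup V$ and $U\not\subseteq V$. In (2), the set $U\cup V$ is not prime. So a cap has exactly one more point, and (1) applies.
\end{proof}

A colouring is \emph{finite} if it uses finitely many colours. The next two facts are known; see \cite{BE} for the first and \cite{HE} for the argument behind the second. They express a contrast between the shift on infinite sequences and the shift on finite ones.

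\begin{lemma}\label{L:colour}
\begin{enumerate}
\item For every map $s:X\to X$ there is a $3$-colouring of $X$ in which $x$ and $s(x)$ have different colours whenever $x\neq s(x)$.
\item Let $n\geq0$. For every finite colouring $\gamma'$ of $V^{n+1}$ there is a finite colouring $\gamma$ of $V$ such that every pair $v_0,v_1$ with $\gamma(v_0)=\gamma(v_1)$ extends to a sequence $v_0,\dots,v_{n+1}$ with $\gamma'(v_0,\dots,v_n)=\gamma'(v_1,\dots,v_{n+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Join $x$ to $s(x)$ when they differ. A non-empty finite subgraph has no more edges than vertices, so it has a vertex of degree at most $2$. Hence all finite subgraphs are $3$-colourable, and compactness applies.

(2) Call a pair \emph{bad} if it has no such extension. A $k$-path is a sequence $v_0,\dots,v_k$ in which all consecutive pairs are bad. A colouring of the $k$-paths is \emph{proper} if it distinguishes $(v_0,\dots,v_k)$ from $(v_1,\dots,v_{k+1})$ for every $(k+1)$-path. Then $\gamma'$ is proper on $n$-paths. Given a proper finite colouring of the $(k+1)$-paths, colour each $k$-path by the set of colours of the $(k+1)$-paths that begin with it. This colouring is proper, because the colour of $(v_0,\dots,v_{k+1})$ lies in the set for $(v_0,\dots,v_k)$ and not in the set for $(v_1,\dots,v_{k+1})$. Descending to $k=0$ gives $\gamma$.
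\end{proof}

\section{Laws and positive sentences}\label{S:laws}

\begin{definition}
A \emph{signature} is a finite list of \emph{sorts}, some of them declared \emph{discrete}, together with finitely many \emph{fields}. Each field leads from a sort to an earlier sort. A \emph{structure} assigns a poset, possibly empty, to each sort. To each field $f$ from $S$ to $S'$ and each $x\in S$ it assigns an upset $f(x)$ of $S'$, in such a way that $x\leq x'$ implies $f(x')\subseteq f(x)$. The structure is \emph{regular} if its discrete sorts are ordered by identity.
\end{definition}

We put $f(X)=\bigcup_{x\in X}f(x)$. A \emph{mark} is a field into the first sort, and a point \emph{bears} the mark if the value of the field at that point is non-empty. The first sort serves no other purpose. In the structures we construct it is a single point, so that any downward closed set can be the set of bearers of a mark. First-order sentences about structures use identity, the orders and the relations $x\in f(y)$.

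\begin{definition}
\emph{Restricted formulas} are built from $\top$ and atoms $x\in P$ by Boolean connectives and the quantifiers $\forall x\in S$, $\forall x\in f(y)$ and $\forall x\geq y$. Here $S$ is a sort and $P$ is a variable for upsets of the sort of $x$. A \emph{law} is a sentence $\forall P_1\dots\forall P_n\,\psi$ with $\psi$ restricted. An \emph{elementary law} is a first-order sentence that is equivalent to a law on all structures.
\end{definition}

Laws will play the part of intuitionistic formulas, and elementary laws that of definable sentences. Up to equivalence, both classes are closed under conjunction.

\begin{example}
The sentence $\forall x\,(f(x)\subseteq g(x))$ is an elementary law, since it is equivalent to $\forall P\,\forall x\,(g(x)\subseteq P\to f(x)\subseteq P)$. Now let $x$ range over the directed edges of a symmetric graph, with ends $f(x)$ and $g(x)$. Then $\exists x\,(f(x)\subseteq g(x))$ says that there is a loop. The corresponding law with $\exists x$ is weaker: it holds in every complete graph with at least two vertices.
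\end{example}

\begin{definition}
\emph{Terms} are built from $\varnothing$ and variables of discrete sorts, the latter denoting singletons, by applying fields and forming unions. \emph{Positive formulas} are built from the atomic formulas
\[
s\cap\beta\subseteq t,\qquad |s\setminus t|\leq1,\qquad s\text{ is prime},\qquad s\cap\beta\neq\varnothing
\]
by $\wedge$, $\vee$ and the quantifiers $\forall x\in s$, $\exists x\in s$, $\forall x\in S$, $\exists x\in S$. Here $s,t$ are terms, $\beta$ is a Boolean combination of marks (possibly $\top$), and $x$ has a discrete sort $S$.
\end{definition}

Thus equalities, memberships, ``$s$ is a singleton'' and ``$s$ is a cap of $t$'' are all positive. The next lemma combines Skolemization with the familiar method of minimal valuations.

\begin{lemma}\label{L:skolem}
From a positive sentence $\pi$ one can compute an extension of its signature and an elementary law $\sigma$ such that the reducts of the models of $\sigma$ are exactly the regular models of $\pi$.
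\end{lemma}
\begin{proof}
Consider an occurrence $\psi$ of a subformula of $\pi$, lying in the scope of quantifiers on $x_1,\dots,x_n$. Append a discrete sort $S_\psi$, with fields $\pr_1,\dots,\pr_n$ into the sorts of these variables. The sentence $\sigma$ says that the structure is regular and that all values $\pr_m(u)$ are singletons, so that each $u\in S_\psi$ represents a tuple. It also says that $S_\pi\neq\varnothing$, and that every tuple represented in $S_\psi$ has the following properties.
\begin{itemize}
\item If $\psi$ is atomic, the tuple satisfies $\psi$.
\item If $\psi$ is $\psi_1\wedge\psi_2$ (or $\psi_1\vee\psi_2$), the tuple is represented in both (or at least one) of $S_{\psi_1},S_{\psi_2}$.
\item If $\psi$ is $\forall y\in s\,\psi_1$ (or $\exists y\in s\,\psi_1$), where $s$ is a term or a sort, then the extension of the tuple by every (or some) $y\in s$ is represented in $S_{\psi_1}$.
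\end{itemize}
By induction, the tuples represented in $S_\psi$ satisfy $\psi$. So $\sigma$ implies $\pi$. Conversely, a regular model of $\pi$ expands to a model of $\sigma$ if we let $S_\psi$ consist of all tuples satisfying $\psi$.

It remains to express $\sigma$ by laws. Regularity is expressed by the laws $\forall P\,\forall x\in S\,\forall y\geq x\,(y\in P\to x\in P)$ for discrete $S$. Given regularity, all terms denote upsets. Replace each $x_m$ by $\pr_m(u)$. The first three kinds of atomic formula are equivalent to the results of prefixing $\forall P\,\forall Q$ to
\begin{align*}
&t\subseteq P\to s\cap\beta\subseteq P,\\
&t\subseteq P\to\bigl(s\setminus P\subseteq Q\ \vee\ (s\setminus P)\cap Q=\varnothing\bigr),\\
&s\subseteq P\cup Q\to(s\subseteq P\vee s\subseteq Q).
\end{align*}
These unfold to restricted formulas, as does the fourth kind. This deals with the atomic and singleton conditions.

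Each remaining condition has the form $\forall u\,[\forall y\in s]\,\rho(t_1,\dots,t_k)$, where the bracketed quantifier may be absent and the $t_m$ are terms in $u,y$. Here $\rho(X_1,\dots,X_k)$ is a conjunction or disjunction of formulas $\exists u'\bigwedge_m\pr_m(u')\subseteq X_m$. Since $\rho$ is monotone, the condition is equivalent to the law
\[
\forall P_1\dots\forall P_k\,\forall u\,[\forall y\in s]\,\Bigl(\bigwedge_m t_m\subseteq P_m\to\rho(P_1,\dots,P_k)\Bigr).\qedhere
\]
\end{proof}

\section{A many-sorted version of the main result}\label{S:sorted}

We proceed in two steps. First we express second-order satisfiability by a positive sentence, assuming that all subsets of a certain sort have names. Then we show how to force that assumption.

A positive sentence cannot say that two points differ. To make up for this we use posets in which distinctness can be derived. They are related to the transfinite constructions of \cite{dJ}.

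\begin{definition}
A \emph{ladder} is a poset with three maximal points and no infinite ascending chain, such that for every non-maximal $w$ the set $w^+$ has at least two minimal points and determines $w$.
\end{definition}

\begin{lemma}\label{L:ladder}
There are arbitrarily large ladders.
\end{lemma}
\begin{proof}
Start with a three-element antichain. At a successor step, for each antichain $E$ with $|E|\geq2$ that has not been used before, add a point $\langle E\rangle$ with $\langle E\rangle^+=\bigcup_{e\in E}\up e$. Take unions at limit steps. Each poset obtained is a ladder, so it suffices to show that the process never stops.

Suppose that it stops. For any antichain $E$, the points $\langle E'\rangle$ with $E'\subseteq E$ and $|E'|\geq2$ are distinct and form an antichain. Indeed, each lies strictly below a member of $E$, and no point strictly above one of them does.

Write $\overline E$ for the closure of $E$ under $\langle\cdot\rangle$. Choose a three-element antichain $E$ with $|\overline E|$ least. By the last paragraph, $\overline E$ contains a four-element antichain $\{a,b,c,d\}$. Put $X=\overline{\{a,b,c\}}$. By induction on the generation of $X$, each $w\in X$ is incomparable with $d$. So the points $\langle\{w,d\}\rangle$, for $w\in X$, are distinct and maximal among the points strictly below $d$. They form an antichain of size $|X|$ in $\overline E$. Applying the last paragraph again gives $|\overline E|>|X|$, contrary to the choice of $E$.
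\end{proof}

From now on our signatures contain a sort $L$ with three marks, a discrete sort $C$ of \emph{claims} with fields $A,B$ into $L$, and a discrete sort of \emph{names} with fields $\inn,\out$ into $C$. A structure is \emph{full} if for each $P\subseteq C$ some name $\nu$ has $\inn(\nu)=P$ and $\out(\nu)=C\setminus P$.

\begin{lemma}\label{L:so}
From a second-order sentence $\theta$ one can compute a signature and a positive sentence $\pi_\theta$ with the following properties. If $\pi_\theta$ has a full regular model, then $\theta$ is satisfiable. If $\theta$ is satisfiable, then $\pi_\theta$ has a full regular model with $C$ infinite.
\end{lemma}
\begin{proof}
We begin with a standard reduction; cf.\ \cite{Hi}. Call a relational model with a unary $K$ and a binary $\varepsilon$ \emph{rich} if every subset of $K$ equals $\{x\mid\varepsilon(x,d)\}$ for some $d$. One can compute a relational first-order sentence $\chi$ that has a rich model iff $\theta$ is satisfiable. It says that a certain set is non-empty, that its tuples of the relevant lengths are coded injectively in $K$, and that $\theta$ holds in this set when relation variables range over the relations coded through $\varepsilon$.

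\emph{The sentence $\pi_\theta$.} For claims $x,x_1,x_2,x_3$ write $A,B$ for $A(x),B(x)$, and $A_m,B_m$ for $A(x_m),B(x_m)$. Say that $x$ \emph{follows from} $X\subseteq C$ if one of the conditions below holds, where the $x_m$ mentioned in it are some members of $X$, and $X'$ is some subset of $X$ of the form $\inn(\nu')$.
\begin{itemize}
\item[(R0)] Some mark is borne by a point of $A$ and by no point of $B$.
\item[(R1)] $A(X')\subseteq A=A_1$ and $B\subseteq B(X')$.
\item[(R2)] $A_1\cup A_2\subseteq A$ and $B\subseteq B_1\cup B_2$.
\item[(R3)] $A=A_1\subseteq B_3$, $A_2=A_3$, $B_2\subseteq B_1$ and $B\subseteq B_1\cup A_2$.
\end{itemize}
Let $x\#x'$ mean that $A(x)\subseteq B(x')$ or $A(x')\subseteq B(x)$. Add a mark $D$ on $C$. For each $n$-ary predicate $Q$ of $\chi$, including $K$ and $\varepsilon$, add a discrete sort $S_Q$ with fields $\pr_1,\dots,\pr_n$ into $C$, and read $Q(\bar x)$ as $\exists u\in S_Q\bigwedge_m x_m\in\pr_m(u)$. The \emph{positive version} of a formula in negation normal form is obtained by replacing $x\neq x'$ with $x\#x'$, and $\neg Q(\bar x)$ with
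\[
\forall u\in S_Q\ \bigvee_m\ \forall x'\in\pr_m(u)\ (x'\#x_m).
\]
Let $\pi_\theta$ be the conjunction of the following positive sentences.
\begin{itemize}
\item[(A1)] For every claim $x$, the set $A(x)$ is prime and $|A(x)\setminus B(x)|\leq1$.
\item[(A2)] For every name $\nu$, either $\out(\nu)=\varnothing$ or some member of $\out(\nu)$ follows from $\inn(\nu)$.
\item[(A3)] The positive version of $\chi$, relativized to $D$.
\item[(A4)] The positive version of the following: for every name $\nu$ there is $d\in D$ such that $\neg K(x)\vee\varepsilon(x,d)$ for all $x\in\inn(\nu)\cap D$, and $\neg\varepsilon(x,d)$ for all $x\in\out(\nu)\cap D$.
\end{itemize}

\emph{From a full regular model to a model of $\theta$.} Call a claim \emph{true} if $A\not\subseteq B$. By (A1) and Lemma \ref{L:cap}, a true claim has $A=\up w$ and $A\setminus B=\{w\}$ for some $w$. We check that a claim following from true claims is true. For (R0) this is clear. In (R1) we have $A=A_1=\up w$. If $w\in B(x')$ for some $x'\in X'$, then $A(x')\subseteq A\subseteq B(x')$, which is impossible; so $w\notin B$. In (R2), if $A\subseteq B$, then primeness gives $A_1\subseteq B_1$ or $A_2\subseteq B_2$. In (R3), let $A_1=\up w$ and $A_2=A_3=\up v$. Then $w\in B_3$ and $v\notin B_3$, so $w\neq v$. Also $w\notin B_1\supseteq B_2\supseteq v^+$. Hence $w\notin B_1\cup A_2$.

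Applying (A2) to a name for the set of true claims, we see that all claims are true. So $\#$ is irreflexive, and the positive version of a formula implies the formula. By (A3), (A4) and fullness, $D$ carries a rich model of $\chi$.

\emph{From a model of $\theta$ to a full regular model.} Take a rich model of $\chi$ and an infinite ladder $L$ at least as large. Let the three marks be borne by the points at or below the three maximal points, respectively. The claims are all pairs $(A,B)=(\up w,B)$ in which $B$ is an upset and $\up w\setminus B=\{w\}$. The names are all pairs $(P,C\setminus P)$. Any two distinct claims of the form $(\up w,L\setminus\dn w)$ are related by $\#$. Copy the rich model onto a set $D$ of such claims, and let $S_Q$ be the set of tuples satisfying $Q$. Since $\#$ is inequality on $D$, conditions (A3) and (A4) hold. So does (A1).

For (A2), let $X\subseteq C$ contain every claim that follows from it. We must show that $X=C$. For an upset $B$ with $w\notin B$, write $[w,B]$ for the claim $(\up w,w^+\cup B)$. Every claim has this form, and (R1) gives:
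\begin{equation}\label{E:union}
\text{if $[w,\varnothing]\in X$ and $[w,\up v]\in X$ for all $v\in B$, then $[w,B]\in X$.}
\end{equation}
Well-order $L$ so that each $w$ comes after all points of $w^+$. Well-order the finite subsets of $L$ by declaring the later of two sets to be the one that contains the last point of their symmetric difference. We prove by induction, for each set $\{s\}$, that $[s,\varnothing]\in X$, and for each two-element set $\{s,t\}$, that $[s,\up t]$ and $[t,\up s]$ lie in $X$ whenever they are defined. By \eqref{E:union}, this suffices.

Consider $\{s\}$. If $s$ is maximal, use (R0). Otherwise take distinct minimal points $u,v$ of $s^+$. The claims $[u,s^+\setminus\{u\}]$ and $[v,s^+\setminus\{v\}]$ are in $X$ by the induction hypothesis and \eqref{E:union}. Now (R2) gives $[s,\varnothing]$.

Consider $\{s,t\}$. If $s<t$, only $[s,\up t]=[s,\varnothing]$ is defined. If both points are maximal, use (R0). In the remaining case $s,t$ are incomparable and $s^+\neq t^+$; say $u\in s^+\setminus t^+$. Then $u\notin\up t$, and (R2) gives $[s,\up t]$ from $[s,\varnothing]$ and $[u,\up t]$. Also $[t,s^+]\in X$, by the induction hypothesis and \eqref{E:union}. Finally, (R3) gives $[t,\up s]$ from $x_1=[t,s^+]$, $x_2=[s,\varnothing]$ and $x_3=[s,\up t]$.
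\end{proof}

We now set out to force fullness. Append to the signature a sort $M$, not declared discrete, with a field $f$ into $C$ and four marks, called $1$, $2$, $3$ and \emph{heavy}. Then append the following discrete sorts.
\begin{center}
\begin{tabular}{lll}
sort & fields into $M$ & other fields\\\hline
numbers $z$ & $U_1,U_2,U_3$ & \\
entries $e$ & $a,b,J,I_a,I_b$ & $\pos$, into numbers\\
pairs $p$ & $l,r$ & $\ent$, into entries\\
patterns $c$ & & $g$, into pairs\\
stages $y$ & $T_0,T_1,T_2,T_3$ & $H$, into patterns\\
tasks $\tau$ & $h$ & $g$, into pairs; $\inn,\out$, into $C$
\end{tabular}
\end{center}

The intended meaning is as follows. Each stage has a set of vertices in $M$, and its patterns are the sets of pairs left monochromatic by finite colourings of these vertices. The vertices of the first stage are copies of the claims. Those of a later stage are finite sequences of vertices of the preceding stage, and a pair consists of a sequence and a shift of it. Sequences are coded in the order of $M$ with the help of three points that are new at each stage, the generators of $T_1,T_2,T_3$. A task assembles a subset of $C$ from the classes of a finite colouring, one class at a time.

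Below, $\{i,j,k\}=\{1,2,3\}$. A triple $(X_1,X_2,X_3)$ of upsets of $M$ is \emph{initial} if each $X_i$ consists of a single point, which bears the mark $i$ and neither $j$ nor $k$. A triple $(X'_1,X'_2,X'_3)$ \emph{succeeds} $(X_1,X_2,X_3)$ if each $X'_i$ is a cap of $X_j\cup X_k$. Both notions are positive. We apply them to numbers through $(U_1,U_2,U_3)$, and put $U(z)=U_1(z)\cup U_2(z)\cup U_3(z)$.

Let $\pi_0$ be the conjunction of the following positive sentences.
\begin{itemize}
\item[(B1)] Each $U(z)$ is a non-empty set of heavy points, and $f(U(z))=\varnothing$. Each $\pos(e)$ is a singleton, which we identify with its member.
\item[(B2)] For $i=1,2,3$, each $T_i(y)$ is prime, contains no heavy point, and satisfies $|T_i(y)\setminus T_0(y)|\leq1$.
\item[(B3)] For every pair $p$ and all $e,e'\in\ent(p)$, either $e=e'$, or $U(\pos e')\subseteq U_1(\pos e)\cup U_2(\pos e)$, or $U(z)\subseteq U(\pos e')$ for some $z$ succeeding $\pos e$.
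\item[(B4)] For every stage $y$ and number $z$ there is a stage $y'$ with the following properties, where $T_m$ stands for $T_m(y)$.
\begin{itemize}
\item[(a)] $T_0(y')\subseteq T_0\cup T_1\cup T_2\cup T_3$, and $(T_1(y'),T_2(y'),T_3(y'))$ succeeds $(T_1,T_2,T_3)$.
\item[(b)] For all $p\in g(H(y'))$ and $e\in\ent(p)$, each point of $a(e)\cup b(e)$ is heavy or lies in $T_0$, and
\begin{align*}
J(e)&\text{ is a cap of }T_1\cup U(\pos e),\\
I_a(e)&\text{ is a cap of }T_2\cup J(e)\cup a(e),\\
l(p)&\text{ is a cap of }T_3\cup I_a(\ent(p)).
\end{align*}
The last two lines also hold with $b,I_b,r$ in place of $a,I_a,l$.
\item[(c)] Every $p\in g(H(y'))$ has an entry with initial position. For each $e\in\ent(p)$, either $\pos e=z$, or there is $e'\in\ent(p)$ such that $\pos e'$ succeeds $\pos e$ and $a(e')=b(e)$.
\item[(d)] For each $c'\in H(y')$ there is $c\in H(y)$ such that, for every $p\in g(c)$, some $e\in\ent(g(c'))$ has initial position and satisfies $a(e)=l(p)$ and $b(e)=r(p)$.
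\end{itemize}
\item[(B5)] There is a stage $y$ such that $T_0(y)=\varnothing$, the triple $(T_1(y),T_2(y),T_3(y))$ is initial, each $f(T_i(y))$ is empty, and for each $c\in H(y)$ some task $\tau$ has $g(\tau)\subseteq g(c)$ and $\inn(\tau)=\out(\tau)=\varnothing$.
\item[(B6)] Every task $\tau$ satisfies (a) or (b).
\begin{itemize}
\item[(a)] Some name $\nu$ has $\inn(\nu)\subseteq\inn(\tau)$, $\out(\nu)\subseteq\out(\tau)$ and $\inn(\nu)\cup\out(\nu)=C$.
\item[(b)] There are a number $z$ with $U(z)\subseteq h(\tau)$, a claim $x$, and tasks $\tau_1,\tau_2$ as follows. For $m=1,2$ we have $g(\tau_m)\subseteq g(\tau)$ and $h(\tau_m)\subseteq U_1(z)\cup U_2(z)$. Further, $\out(\tau_1)\subseteq\out(\tau)$, and each $x'\in\inn(\tau_1)$ lies either in $\inn(\tau)$ or in $f(l(p))$ for some $p\in g(\tau)$ with $f(r(p))\subseteq\{x\}$. The last sentence also holds for $\tau_2$, with $\inn$ and $\out$ interchanged.
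\end{itemize}
\end{itemize}

\begin{definition}
A stage $y$ is \emph{sound} if $T_i(y)\not\subseteq T_0(y)\cup T_j(y)\cup T_k(y)$ for $i=1,2,3$. Let $O(y)$ be the union of $T_1(y),T_2(y),T_3(y)$ and all the sets $U(z)$. An upset $P$ of $M$ \emph{splits} a pattern $c$ if $r(p)\subseteq P$ and $l(p)\not\subseteq P$ for some $p\in g(c)$. We define two conditions.
\begin{itemize}
\item[$\kappa$:] For every sound $y$ there is $c\in H(y)$ such that $l(p)\subseteq r(p)\cup O(y)$ for all $p\in g(c)$.
\item[$\lambda$:] For every sound $y$ and all upsets $P_1,P_2,P_3\supseteq O(y)$, some $c\in H(y)$ is split by none of them.
\end{itemize}
A structure is \emph{uncolourable} if for every stage $y$ and every finite family of upsets of $M$, some $c\in H(y)$ is split by no member of the family.
\end{definition}

The condition $\kappa$ is first-order and implies $\lambda$. The condition $\lambda$ is equivalent to a law. Indeed, $y$ is sound iff there are upsets $Q_i\supseteq T_0(y)\cup T_j(y)\cup T_k(y)$ with $T_i(y)\not\subseteq Q_i$. Soundness occurs in the premise of $\lambda$, so the $Q_i$ become universally quantified.

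We shall use the following observation. Suppose that $X_i=\up x_i$, where $x_1,x_2,x_3$ are pairwise incomparable, and that $(X'_1,X'_2,X'_3)$ succeeds $(X_1,X_2,X_3)$. By Lemma \ref{L:cap}, $X'_i=\up x'_i$ with $(x'_i)^+=X_j\cup X_k$. The points $x'_i$ are distinct and lie outside $X_1\cup X_2\cup X_3$, so they are again pairwise incomparable.

Say that a number has \emph{rank} $n$ if it is reached from an initial number by $n$ successions. Call it \emph{standard} if it has a rank. By the observation, a number $z$ of rank $n$ satisfies
\begin{equation}\label{E:rank}
|U_1(z)\cup U_2(z)|<|U(z)|=3n+3.
\end{equation}

\begin{lemma}\label{L:standard}
In a regular model of $\pi_0\wedge\lambda\wedge\neg\kappa$, every number is standard.
\end{lemma}
\begin{proof}
Let $y$ be a sound stage at which $\kappa$ fails, and suppose that $z$ is not standard. Take $y'$ as in (B4). We show that $\lambda$ fails at $y'$.

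By soundness, (B2) and Lemma \ref{L:cap}, we have $T_i=\up t_i$, where the points $t_i$ are pairwise incomparable, not heavy, and outside $T_0$. By the observation, each $T_i(y')$ is generated by a point $t'_i$ outside $T_1\cup T_2\cup T_3$, and these points are pairwise incomparable. Also $t'_i\notin T_0$, since $t'_i<t_j$. So $y'$ is sound, by (B4a).

\emph{The shape of a pair.} Let $p\in g(H(y'))$ and $e\in\ent(p)$. None of the upsets $U(\pos e)$, $a(e)$, $b(e)$ contains any $t_i$. We apply Lemma \ref{L:cap}(2) to the three lines of (B4b) in turn.

The sets $T_1$ and $U(\pos e)$ are non-empty and disjoint. So $J(e)=\up m_e$, where $m_e^+=T_1\cup U(\pos e)$. The upset $J(e)\cup a(e)$ contains $t_1$ but neither $t_2$ nor $t_3$. So $I_a(e)=\up q_e$, where
\[
q_e^+=T_2\cup J(e)\cup a(e).
\]
Since $p$ has an entry, $I_a(\ent(p))$ contains $t_1$, and it does not contain $t_3$. So $l(p)=\up u_p$, where $u_p^+=T_3\cup I_a(\ent(p))$. In the same way $r(p)=\up v_p$. Both $u_p$ and $v_p$ are maximal points of
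\[
X=\dn t_1\cap\dn t_2\cap\dn t_3.
\]

\emph{Reading a sequence from a point.} The points of $u_p^+$ that lie below both $t_1$ and $t_2$ are exactly the $q_e$ with $e\in\ent(p)$. The only point strictly between $q_e$ and $t_1$ is $m_e$. Moreover,
\[
U(\pos e)=m_e^+\setminus T_1,\qquad a(e)\setminus O(y)=q_e^+\setminus(\{m_e\}\cup O(y)).
\]
Thus the set $\{(U(\pos e),\,a(e)\setminus O(y))\mid e\in\ent(p)\}$ is recovered from the point $u_p$ by a rule that does not depend on $p$. Applied to $v_p$, the same rule gives the corresponding set with $b$ in place of $a$. For any point $u$ of the form $u_p$ or $v_p$, let $\bar u(n)$ be the union of the second components of those recovered couples whose first component has $3n+3$ points. This defines an infinite sequence $\bar u$ of subsets of $M$ that depends only on $u$.

Let $e_0\in\ent(p)$ have initial position. Since $z$ is not standard, (B4c) yields entries $e_0,e_1,\dots$ of $p$ such that $\pos e_n$ has rank $n$ and $a(e_{n+1})=b(e_n)$. By (B3) and \eqref{E:rank}, no entry $e'\neq e_n$ of $p$ has $|U(\pos e')|=3n+3$. Therefore
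\begin{equation}\label{E:shift}
\bar u_p(n)=a(e_n)\setminus O(y),\qquad \bar v_p(n)=b(e_n)\setminus O(y)=\bar u_p(n+1).
\end{equation}

\emph{The colouring.} Apply Lemma \ref{L:colour}(1) to the shift on all infinite sequences of subsets of $M$. Let $P_i$ consist of $M\setminus X$ together with those points $u_p,v_p$ whose sequence has colour $i$. These points are maximal in the downward closed set $X$, so $P_i$ is an upset. It includes $O(y')$, because no $U(z')$ contains $t_1$ and no $T_j(y')$ contains $t_j$.

Take any $c'\in H(y')$, and let $c\in H(y)$ be given by (B4d). By the choice of $y$, some $p_0\in g(c)$ has $l(p_0)\not\subseteq r(p_0)\cup O(y)$. Some $p\in g(c')$ has an entry $e_0$ with initial position such that $a(e_0)=l(p_0)$ and $b(e_0)=r(p_0)$. By \eqref{E:shift}, $\bar v_p$ is the shift of $\bar u_p$, and the two differ at $0$. So they have different colours. If $i$ is the colour of $\bar v_p$, then $r(p)\subseteq P_i$ and $l(p)\not\subseteq P_i$. Thus every pattern in $H(y')$ is split by some $P_i$, contrary to $\lambda$.
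\end{proof}

\begin{lemma}\label{L:full}
A regular model of $\pi_0\wedge\lambda$ in which every number is standard is full.
\end{lemma}
\begin{proof}
Let $P\subseteq C$. The stage $y$ in (B5) is sound, and the upsets
\[
P_1=\{t\in M\mid f(t)\subseteq P\},\qquad P_2=\{t\in M\mid f(t)\subseteq C\setminus P\}
\]
include $O(y)$. By $\lambda$, some $c\in H(y)$ is split by neither. Call a task $\tau$ \emph{faithful} if $g(\tau)\subseteq g(c)$, $\inn(\tau)\subseteq P$ and $\out(\tau)\subseteq C\setminus P$. By (B5) there is a faithful task.

Suppose that a faithful $\tau$ satisfies (B6b) with $x\in P$. If $p\in g(\tau)$ and $f(r(p))\subseteq\{x\}$, then $r(p)\subseteq P_1$. Hence $l(p)\subseteq P_1$, that is, $f(l(p))\subseteq P$. So $\tau_1$ is faithful. Similarly, $\tau_2$ is faithful if $x\notin P$. By \eqref{E:rank}, both $h(\tau_1)$ and $h(\tau_2)$ are finite proper subsets of $h(\tau)$. So after finitely many steps we reach a faithful task satisfying (B6a). The name it provides has $\inn(\nu)=P$ and $\out(\nu)=C\setminus P$.
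\end{proof}

\begin{lemma}\label{L:intended}
Every full regular structure for the signature of $\pi_\theta$ in which $C$ is infinite expands to an uncolourable regular model of $\pi_0\wedge\neg\kappa$.
\end{lemma}
\begin{proof}
We may assume that the first sort is non-empty, as it is in the model of Lemma \ref{L:so}, the only case needed. The numbers are the natural numbers, and the stages are the finite sequences of natural numbers.

\emph{The poset $M$.} Its maximal points are $s^0_i$ and $t^0_i$ for $i=1,2,3$, and a point $\hat x$ for each $x\in C$. Add points $s^{n+1}_i$ and $t^{n+1}_i$ with
\[
(s^{n+1}_i)^+=\up s^n_j\cup\up s^n_k,\qquad (t^{n+1}_i)^+=\up t^n_j\cup\up t^n_k.
\]
Put $U_i(n)=\up s^n_i$. For a stage $y$ of length $d$, put $T_i(y)=\up t^d_i$, and let $T_0(y)$ consist of all $t^n_i$ with $n<d$.

We define the set $V_y$ of vertices of $y$ by recursion. For the empty stage it is $\{\hat x\mid x\in C\}$. Given $V_y$, add new points $m_{y,n}$ and $q_{n,v}$, for $n\in\mathbb N$ and $v\in V_y$, with
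\[
m_{y,n}^+=T_1(y)\cup U(n),\qquad q_{n,v}^+=T_2(y)\cup\up m_{y,n}\cup\up v.
\]
Let $V_{y^\frown z}$ consist of a new point $[v_0,\dots,v_z]$ for each sequence in $V_y^{z+1}$, with
\[
[v_0,\dots,v_z]^+=T_3(y)\cup\bigcup_{n\leq z}\up q_{n,v_n}.
\]
A point bears the mark $i$ if it is at or below $s^0_i$ or $t^0_i$. It is heavy if it is at or below some $s^0_i$ or some $\hat x$. Put $f(t)=\{x\mid t\leq\hat x\}$.

\emph{Pairs and patterns.} The pairs of the empty stage are all $(\hat x,\hat x')$, with $l=\{\hat x\}$, $r=\{\hat x'\}$ and no entries. The pairs of $y^\frown z$ are the sequences $(v_0,\dots,v_{z+1})$ in $V_y$, with
\[
l=\up[v_0,\dots,v_z],\qquad r=\up[v_1,\dots,v_{z+1}].
\]
Such a pair has one entry for each $n\leq z$. This entry has position $n$ and
\[
a=\up v_n,\quad b=\up v_{n+1},\quad J=\up m_{y,n},\quad I_a=\up q_{n,v_n},\quad I_b=\up q_{n,v_{n+1}}.
\]
The set $H(y)$ has one pattern $c$ for each partition of $V_y$ into finitely many colour classes. The set $g(c)$ consists of those pairs of $y$ for which the vertices generating $l$ and $r$ have the same colour.

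Conditions (B1)--(B3) are immediate. So are (B4a)--(B4c) with $y'=y^\frown z$, once we note, by induction on $y$, that all non-heavy points above a vertex of $y$ lie in $T_0(y)$. Condition (B4d) is Lemma \ref{L:colour}(2).

\emph{Tasks.} A task is a partition of $C$ into finitely many classes, each labelled accepted, rejected or undecided. Its $g$ is that of the corresponding pattern of the empty stage. Its $\inn$ and $\out$ are the unions of the accepted and of the rejected classes. Its $h$ is $U(n)$, where $n$ is the number of undecided classes. The empty stage witnesses (B5). If $n=0$, then (B6a) holds by fullness. If $n>0$, then (B6b) holds: take $z=n$ and $x$ in an undecided class, and let $\tau_1$ accept and $\tau_2$ reject that class.

Given finitely many upsets of $M$, colour $V_y$ according to membership in them. None of them splits the resulting pattern, so the structure is uncolourable. Finally, $C$ is infinite, so every pattern of the empty stage contains a pair $(\hat x,\hat x')$ with $x\neq x'$. Since $\hat x\notin O(y)$, the condition $\kappa$ fails at this sound stage.
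\end{proof}

\begin{theorem}\label{T:sorted}
From a second-order sentence $\theta$ one can compute a signature and an elementary law $\sigma_\theta$ such that:
\begin{enumerate}
\item if $\theta$ is unsatisfiable, then $\sigma_\theta\wedge\kappa$ is an elementary law;
\item if $\theta$ is satisfiable, then $\sigma_\theta\wedge\neg\kappa$ has an uncolourable model.
\end{enumerate}
\end{theorem}
\begin{proof}
Obtain $\sigma_\theta$ from $\pi_\theta\wedge\pi_0$ by Lemma \ref{L:skolem}. A model of $\sigma_\theta\wedge\lambda\wedge\neg\kappa$ is full, by Lemmas \ref{L:standard} and \ref{L:full}. If $\theta$ is unsatisfiable, there is no such model, by Lemma \ref{L:so}. Since $\kappa$ implies $\lambda$, the sentence $\sigma_\theta\wedge\kappa$ is then equivalent to $\sigma_\theta\wedge\lambda$. This proves (1). Part (2) follows from Lemmas \ref{L:so}, \ref{L:intended} and \ref{L:skolem}.
\end{proof}

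\section{The main result}\label{S:main}

It remains to code structures by posets. The \emph{top width} $\tw(v)$ of a point is the supremum of the sizes of finite subsets of $\up v$ in which no two points have a common upper bound. Fix a signature. Label its sorts and fields by $2,\dots,N-1$, going through the sorts in order and listing each sort immediately after the fields that lead from it.

\begin{definition}
Let $F$ be a poset and let $\tw(w)=N$. The structure $\St(F,w)$ is defined as follows. The sort with label $n$ is the subposet $\{v\geq w\mid\tw(v)=n\}$. For a field $f$ into $S'$ with label $n$, we put
\[
f(x)=\{y\in S'\mid x\leq v\leq y\text{ for some $v$ with }\tw(v)=n\}.
\]
For a sentence $\sigma$ about structures, $\sigma^\sharp$ is the following condition on $F$: all points have top width at most $N$, and $\St(F,w)\models\sigma$ whenever $\tw(w)=N$.
\end{definition}

If $\sigma$ is first-order, then $\sigma^\sharp$ is expressed by a first-order sentence computable from $\sigma$ and the signature.

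\begin{lemma}\label{L:transl}
If $\sigma$ is equivalent to a law, then the posets satisfying $\sigma^\sharp$ are exactly those validating some intuitionistic formula.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ is a law. Say that upsets $Q_1,\dots,Q_n$ are \emph{spread} at $w$ if their intersections with $\up w$ are non-empty and pairwise disjoint. This is a bounded condition on $w$, and such upsets exist iff $\tw(w)\geq n$. So, by Lemma \ref{L:bounded}, an intuitionistic formula expresses that all top widths are at most $N$. Assume this from now on.

Let $Q_1,\dots,Q_N$ be spread at $w$, and let $v\geq w$. We claim that $\tw(v)$ is the number $n$ of sets $Q_m$ that meet $\up v$. Clearly $\tw(v)\geq n$. Take a set witnessing $\tw(v)$, and add a point of $Q_m\cap\up w$ for each of the $N-n$ sets $Q_m$ that miss $\up v$. No two of the resulting points have a common upper bound. So $\tw(v)+N-n\leq N$, which proves the claim.

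Thus, above $w$, each condition $\tw(v)=n$ is a bounded formula in the $Q_m$. A quantifier over a sort becomes a quantifier over $\up w$. A quantifier bounded by an order or by a field becomes one or two bounded quantifiers. The upsets of a sort are exactly the traces of the upsets of $F$. So the statement ``if $Q_1,\dots,Q_N$ are spread at $w$, then $\St(F,w)\models\sigma$'' is a bounded formula in $w$ preceded by universal quantifiers over upsets. Apply Lemma \ref{L:bounded} again.
\end{proof}

Conversely, let $\St$ be a structure. The poset $F(\St)$ consists of the points of all sorts, a point $(x,f)$ for each point $x$ and each field $f$ leading from its sort, maximal points $o_1,\dots,o_N$, and a least point $w$. Its order is generated by the orders of the sorts and the following clauses:
\begin{itemize}
\item $x<(x,f)$, and $(x,f)<y$ for all $y\in f(x)$;
\item a point whose sort or field has label $n$ lies below $o_1,\dots,o_n$.
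\end{itemize}
Labels never increase as we move upwards. So a point with label $n$ lies below exactly $n$ maximal points and has top width $n$, and only $w$ has top width $N$. The points with the label of $f$ above $x$ are the $(x',f)$ with $x'\geq x$, and $f(x')\subseteq f(x)$ for these. Hence $\St(F(\St),w)=\St$. In particular, $F(\St)$ satisfies $\sigma^\sharp$ iff $\St\models\sigma$.

\begin{lemma}\label{L:ue}
Let $\St$ be an uncolourable model of an elementary law $\sigma$. Then the skeleton of $\ue F(\St)$ satisfies $(\sigma\wedge\kappa)^\sharp$.
\end{lemma}
\begin{proof}
Put $F=F(\St)$, and let $G$ be the skeleton of $\ue F$. Expand $F$ by a predicate for each of its subsets, and take an $\omega$-saturated elementary extension $F^*$. Write $P^*$ for the interpretation of $P\subseteq F$ in $F^*$. The map $v\mapsto\{P\mid v\in P^*\}$ is a p-morphism of $F^*$ onto $\ue F$; see the proof of \cite[Theorem 3.17]{BRV}. It induces a surjective p-morphism $\eta:F^*\to G$. We have $\eta(v)\leq\eta(u)$ iff $v\in P^*$ implies $u\in P^*$ for every upset $P$ of $F$.

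The condition $\sigma^\sharp$ is first-order, so it holds in $F^*$. By Lemma \ref{L:transl} it passes to the p-morphic image $G$.

Every point of $F^*$ lies below one of the maximal points $o_n$, and $\eta(v)\leq\eta(o_n)$ iff $v\leq o_n$. So $\eta$ preserves top width, and $\eta(w)$ is the only point of $G$ of top width $N$. Being a p-morphism, $\eta$ maps each sort of $\St(F^*,w)$ onto the same sort of $\St(G,\eta(w))$. It also maps the value of each field at $x$ onto its value at $\eta(x)$.

To verify $\kappa$, let $y$ be a stage of $\St(F^*,w)$. For finitely many upsets $P$ of $F$, some $c\in H(y)$ is split by none of the sets $P^*$. This follows from the uncolourability of $\St$ by elementarity. By saturation, there is one $c\in H(y)$ that is split by no $P^*$.

Let $p\in g(c)$ and $u\in l(p)$. The upsets $P$ with $u\notin P^*$ are closed under finite unions, and $r(p)\not\subseteq P^*$ for each of them. By saturation, some $v\in r(p)$ lies outside all these $P^*$. Then $\eta(v)\leq\eta(u)$, and so $\eta(u)$ belongs to the upset $r(\eta(p))$. Thus all pairs of the pattern $\eta(c)\in H(\eta(y))$ satisfy $l\subseteq r$. Hence $\kappa$ holds in $\St(G,\eta(w))$.
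\end{proof}

\begin{theorem}\label{T:reduction}
From a second-order sentence $\theta$ one can compute a first-order sentence $\alpha_\theta$, true only in preorders, such that:
\begin{enumerate}
\item if $\theta$ is unsatisfiable, then $\alpha_\theta$ is both intuitionistically and modally definable;
\item if $\theta$ is satisfiable, then there is a poset $F$ with $F\not\models\alpha_\theta$ and $\ue F\models\alpha_\theta$, so no set of intuitionistic or modal formulas defines $\alpha_\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha_\theta$ say that $R$ is a preorder whose skeleton satisfies $(\sigma_\theta\wedge\kappa)^\sharp$. This is first-order, since identity in the skeleton is expressed by $R(x,y)\wedge R(y,x)$.

If $\theta$ is unsatisfiable, Theorem \ref{T:sorted} and Lemma \ref{L:transl} give an intuitionistic formula that defines $\alpha_\theta$ among posets, and hence among preorders. Its G\"odel translation, conjoined with $\Box p\to p$ and $\Box p\to\Box\Box p$, defines $\alpha_\theta$ among all frames.

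If $\theta$ is satisfiable, take an uncolourable model $\St$ of $\sigma_\theta\wedge\neg\kappa$. Then $F(\St)\not\models\alpha_\theta$, whereas $\ue F(\St)\models\alpha_\theta$ by Lemma \ref{L:ue}.
\end{proof}

\begin{theorem}\label{T:main}
The set of intuitionistically definable first-order sentences and the set of modally definable first-order sentences are each many-one equivalent to the set of valid second-order sentences. The same holds for definability by sets of formulas.
\end{theorem}
\begin{proof}
By Theorem \ref{T:reduction}, the map $\theta\mapsto\alpha_{\neg\theta}$ reduces second-order validity to each of the four sets.

For the converse, read ``frame'' as ``preorder'' in the intuitionistic case. No single formula defines $\alpha$ iff every formula disagrees with $\alpha$ on some frame. No set of formulas defines $\alpha$ iff there is a frame $F\not\models\alpha$ such that every formula refuted in $F$ is refuted in some frame satisfying $\alpha$. Each of these statements needs only countably many frames as witnesses. For a limit ordinal $\xi>\omega$, truth and validity in a frame are absolute for the level $\mathbf V_\xi$ of the cumulative hierarchy. So each statement holds iff it holds in some such $(\mathbf V_\xi,\in)$. Up to isomorphism, these structures are the models of a single second-order sentence. Hence from $\alpha$ we can compute a second-order sentence that is satisfiable iff $\alpha$ is not definable. Its negation gives the required reduction.
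\end{proof}

\begin{corollary}
There is no analytical set $\Delta$ of first-order sentences, and in particular no recursively enumerable one, such that a sentence is modally definable iff it is equivalent to a member of $\Delta$. The same holds for intuitionistic definability, with equivalence on preorders, and for definability by sets of formulas.
\end{corollary}
\begin{proof}
First-order equivalence is recursively enumerable, so the definable sentences would form an analytical set. But true second-order arithmetic, which is not analytical, reduces to second-order validity.
\end{proof}

\begin{corollary}
There is a first-order sentence which, provably in $\mathrm{ZFC}$, is intuitionistically definable iff it is modally definable iff the continuum hypothesis holds.
\end{corollary}
\begin{proof}
Apply Theorem \ref{T:reduction} to a sentence $\theta$ describing a complete ordered field with an uncountable subset that is not equinumerous with the field.
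\end{proof}

\section{Conclusion and further research}\label{S:concl}

On models, the first-order properties expressible in intuitionistic or modal logic have both a semantic and a syntactic description. Theorem \ref{T:main} shows that on frames only the semantic description is possible. The Goldblatt--Thomason condition on ultrafilter extensions quantifies over arbitrary frames and their power sets, and no simpler kind of condition can replace it.

The lower bound applies to any language that is at least as expressive on preorders as intuitionistic logic and whose validities pass from $\ue F$ to $F$. Examples are bi-intuitionistic logic, tense logic, and modal logic with the universal modality.

The frames in our proof have infinite chains and infinite antichains. We do not know whether intuitionistic definability is recursively enumerable for sentences that bound the depth of their frames, or for sentences that bound their width. It would also be of interest to determine the quantifier prefixes for which a syntactic characterization exists.

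\begin{thebibliography}{99}
\bibitem[Balbiani \& Tinchev 2017]{BT} Balbiani, P., \& Tinchev, T. (2017). Undecidable problems for modal definability. {\em Journal of Logic and Computation}, 27.
\bibitem[Blackburn et~al. 2001]{BRV} Blackburn, P., De Rijke, M., \& Venema, Y. (2001). {\em Modal Logic}. Cambridge University Press.
\bibitem[Chagrov \& Chagrova 2006]{CC} Chagrov, A., \& Chagrova, L. (2006). The truth about algorithmic problems in correspondence theory. In {\em Advances in Modal Logic}, vol.~6. College Publications.
\bibitem[De Bruijn \& Erd\H{o}s 1951]{BE} De Bruijn, N.~G., \& Erd\H{o}s, P. (1951). A colour problem for infinite graphs and a problem in the theory of relations. {\em Indagationes Mathematicae}, 13.
\bibitem[De Jongh 1980]{dJ} De Jongh, D. (1980). A class of intuitionistic connectives. In {\em The Kleene Symposium}. North-Holland.
\bibitem[Goldblatt et~al. 2004]{GHV} Goldblatt, R., Hodkinson, I., \& Venema, Y. (2004). Erd\H{o}s graphs resolve Fine's canonicity problem. {\em Bulletin of Symbolic Logic}, 10.
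\bibitem[Goldblatt \& Thomason 1975]{GT} Goldblatt, R., \& Thomason, S.~K. (1975). Axiomatic classes in propositional modal logic. In {\em Algebra and Logic}, Lecture Notes in Mathematics 450. Springer.
\bibitem[Harner \& Entringer 1972]{HE} Harner, C.~C., \& Entringer, R.~C. (1972). Arc colorings of digraphs. {\em Journal of Combinatorial Theory, Series B}, 13.
\bibitem[Hintikka 1955]{Hi} Hintikka, J. (1955). Reductions in the theory of types. {\em Acta Philosophica Fennica}, 8.
\bibitem[Hughes 1990]{Hu} Hughes, G.~E. (1990). Every world can see a reflexive world. {\em Studia Logica}, 49.
\bibitem[Olkhovikov 2012]{Ol} Olkhovikov, G.~K. (2012). Model-theoretic characterization of intuitionistic propositional formulas. arXiv preprint.
\bibitem[Rodenburg 1986]{Ro} Rodenburg, P.~H. (1986). {\em Intuitionistic Correspondence Theory}. PhD thesis, University of Amsterdam.
\bibitem[Ten Cate 2005]{tC} Ten Cate, B. (2005). {\em Model Theory for Extended Modal Languages}. PhD thesis, University of Amsterdam.
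\bibitem[Thomason 1975]{Th} Thomason, S.~K. (1975). Reduction of second-order logic to modal logic. {\em Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 21.
\bibitem[Van Benthem 1985]{vB} Van Benthem, J. (1985). {\em Modal Logic and Classical Logic}. Bibliopolis.
\end{thebibliography}
\end{document}
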